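\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}

\title{Fully Dynamic $k$-Center Clustering:\\ Optimal Time per Scale and the Price of Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-center clustering in an arbitrary metric space under insertions and deletions of points. Let $n$ bound the number of active points and let $\Delta$ be the aspect ratio. Against oblivious adversaries, Bateni et al.\ (SODA 2023) maintain a $(2+\eps)$-approximation in expected amortized time $O(\eps^{-1}\log\Delta\,\log n\,(k+\log n))$. We improve this to $O(\eps^{-1}k\log\Delta)$ expected time for every single update. The bound does not depend on $n$, and the $O(k)$ time spent per distance scale is optimal.

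We then show that the obliviousness assumption cannot be removed, and that the approximation threshold without it is $4$. If the metric is fixed but the updates are adaptive, every ratio below $4$ requires $\Omega(n)$ time per update for $3\le k\le n/4$, while ratio $4+\eps$ is achievable in time $\tilde O(k^2/\eps)$.

Finally, we settle the deterministic trade-off for all $k$. With amortized update time $F\ge k\cdot\mathrm{polylog}(n,\Delta)$, the best ratio is $\Theta(1+\min\{k,\log(n/k)/\log F\})$. Both the upper and the lower bound are new. In particular, for $k=n^{\Omega(1)}$ there is a deterministic $O(1)$-approximation with update time $\tilde O(k)$.
\end{abstract}

\section{Introduction}

Given a set $P$ of points in a metric space $(\mathcal X,d)$, the $k$-center problem asks for a set $C\subseteq\mathcal X$ of at most $k$ centers that minimizes $\max_{p\in P}d(p,C)$. Greedy algorithms give a $2$-approximation \cite{Gon85,HS86}, and any better ratio is NP-hard \cite{HN79}. In the \emph{fully dynamic} problem, $P$ undergoes insertions and deletions, and a good solution must be available after each of them.

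Chan, Guerqin and Sozio \cite{CGS18} maintained a $(2+\eps)$-approximation in amortized time $O(\eps^{-1}k^2\log\Delta)$. Bateni, Esfandiari, Fichtenberger, Henzinger, Jayaram, Mirrokni and Wiese \cite{BEF23} made the dependence on $k$ linear, with the bound $O(\eps^{-1}\log\Delta\,\log n\,(k+\log n))$, and proved a lower bound of $\Omega(k)$. To our knowledge theirs is still the best bound for this ratio. Both algorithms assume an \emph{oblivious} adversary, which fixes all updates in advance.

Bateni et al.\ distinguish two stronger adversaries. A \emph{point-adaptive} adversary works in a fixed metric space, but chooses each update after seeing the previous outputs. A \emph{metric-adaptive} adversary also chooses the distances as they are queried. Deterministic algorithms work against both. For point-adaptive adversaries, constant ratios are known with update time $\tilde O(k)$ \cite{FHW21,GS26}, and the smallest constant we know of is the $6+\eps$ of \cite{FHW21}. For metric-adaptive adversaries, the upper and lower bounds of \cite{BEF23} match only for $k=O(\sqrt{\log n/\log\log n})$. This leaves the following questions.

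\begin{center}
\emph{Are the $\log n$ factors, the amortization and the obliviousness assumption needed\\ for a $(2+\eps)$-approximation? What can be done deterministically when $k$ is large?}
\end{center}

\subsection{Our Contributions}

Table~\ref{tab:main} summarizes our answers. As in \cite{BEF23}, $\OPT$ is the optimal cost with centers anywhere in $\mathcal X$. The notation $\tilde O$ hides factors polylogarithmic in $n$ and $\Delta$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Adversary & Ratio & Update time & Reference\\
\midrule
Oblivious & $2+\eps$ & $O(\eps^{-1}\log\Delta\log n\,(k+\log n))$, amortized & \cite{BEF23}\\
 & $2+\eps$ & $O(\eps^{-1}k\log\Delta)$, every update & Theorem~\ref{thm:obl}\\
\midrule
Point-adaptive & $6+\eps$ & $\tilde O(k)$ & \cite{FHW21}\\
 & $4+\eps$ & $\tilde O(k^2/\eps)$ & Theorem~\ref{thm:four}\\
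 & below $4$ & $\Omega(n)$ & Theorem~\ref{thm:lbpoint}\\
\midrule
Metric-adaptive & $O(\min\{k,\frac{\log(n/k)}{\log(f/k)}\})$ & $\tilde O(f)$, $f\ge 2k$ & \cite{BEF23}\\
 & $O(\min\{k,\frac{\log(n/k)}{\log f}\})$ & $\tilde O(f)$, $f\ge k$ & Theorem~\ref{thm:det}, \cite{BEF23}\\
 & $\Omega(\min\{k,\frac{\log n}{k\log f}\})$ & $f$ & \cite{BEF23}\\
 & $\Omega(\min\{k,\frac{\log(n/k)}{\log f}\})$ & $f$ & Theorem~\ref{thm:lbmetric}\\
\bottomrule
\end{tabular}
\caption{Bounds for fully dynamic $k$-center in arbitrary metrics. The oblivious bounds hold in expectation. Additive constants in the last four ratios are omitted.}
\label{tab:main}
\end{table}

\paragraph{Oblivious adversaries.}
Our first result strengthens the main theorem of \cite{BEF23}.

\begin{theorem}\label{thm:obl}
For every $\eps\in(0,1]$ there is a randomized algorithm that always maintains a $(2+\eps)$-approximate $k$-center clustering. Against an oblivious adversary, every update takes $O(\eps^{-1}k\log\Delta)$ expected time. The center of a given point can be reported in $O(1)$ time, and its cluster can be listed in time linear in the cluster's size.
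\end{theorem}

The $\Omega(k)$ lower bound of \cite[Theorem 2]{BEF23} holds already for constant $\Delta$. So for constant $\eps$ and $\Delta$ the update time is $\Theta(k)$, with no logarithmic gap.

\paragraph{Point-adaptive adversaries.}
One would like Theorem~\ref{thm:obl} to hold without obliviousness, at least up to logarithmic factors. This is false.

\begin{theorem}\label{thm:lbpoint}
Let $k\ge3$ and $n\ge4k$. There are a metric space and a point-adaptive adversary that makes $O(n)$ updates, with all distances between inserted points in $\{2,4,10\}$, such that the following holds. Any algorithm that makes at most $n^2/3200$ distance queries in expectation outputs, with probability at least $4/5$, a solution of cost at least $4\OPT$ at some time.
\end{theorem}

Hence every ratio below $4$ needs amortized time $\Omega(n)$. For ratios in $(2,4)$ this is tight, since a $(2+\eps)$-approximation can be maintained deterministically in time $O(\eps^{-1}n\log\Delta)$ (Lemmas~\ref{lem:scales} and~\ref{lem:counter}). The constant $4$ is tight as well.

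\begin{theorem}\label{thm:four}
Let $\eps,\delta\in(0,1/2)$. There is a randomized algorithm that, over $T$ updates by a point-adaptive adversary, maintains a $(4+\eps)$-approximation at all times with probability at least $1-\delta$. Its amortized update time is $O\bigl(\eps^{-1}k^2\log\Delta\,\log n\,\log\frac{nT\log\Delta}{\eps\delta}\bigr)$. The adversary may see all past random choices.
\end{theorem}

\paragraph{Deterministic algorithms and metric-adaptive adversaries.}
With update time $\tilde O(k)$, the deterministic algorithm of \cite{BEF23} has ratio $O(\log n/\log\log n)$ when, say, $k=\sqrt n$. The lower bound of \cite{BEF23} gives nothing once $k\ge\log n$. We improve both sides.

\begin{theorem}\label{thm:det}
Let $n\ge 2k$ and $f\ge\max\{k,4\}$, and put $h=1+\lceil\log(n/k)/\log\lfloor\sqrt f\rfloor\rceil$. There is a deterministic algorithm with approximation ratio $16h+4=O(1+\log(n/k)/\log f)$ and amortized update time $O(fh^3\log^2n\,\log\Delta)$.
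\end{theorem}

\begin{theorem}\label{thm:lbmetric}
Let $n\ge4k$ and let $f\ge1$ be an integer. Suppose that an algorithm makes at most $ft$ distance queries during its first $t$ updates, for every $t\le 2n$. Then a metric-adaptive adversary can force approximation ratio at least
\[
\min\left\{k-1,\ \left\lfloor\frac{\log(n/(4k))}{\log(8f)}\right\rfloor\right\},
\]
using aspect ratio at most $\log n$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $n\ge4k$, $\Delta\ge\log n$ and $F\ge c\,k\log^6n\log^2\Delta$, where $c$ is a large absolute constant. The best ratio of a deterministic algorithm with amortized update time $F$ is
\[
\Theta\left(1+\min\left\{k,\ \frac{\log(n/k)}{\log F}\right\}\right).
\]
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:lbmetric}. Ratio $O(k)$ is achieved deterministically in amortized time $O(k\log n\log\Delta)$ by \cite[Theorem 4]{BEF23}. For the other term, apply Theorem~\ref{thm:det} with $f=F/(c\log^5n\log\Delta)$, using $h=O(\log n)$. Since $f\ge k\log n\log\Delta$, we have $\log f=\Theta(\log F)$.
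\end{proof}

\paragraph{What remains open.}
We do not remove the factor $\eps^{-1}\log\Delta$ from Theorem~\ref{thm:obl}, and we do not know whether $k^2$ can be replaced by $k$ in Theorem~\ref{thm:four}. Some papers define $\OPT$ with centers restricted to $P$. All our results hold for that variant too, except Theorem~\ref{thm:lbpoint}, whose optimal centers lie outside $P$. For that variant we leave the point-adaptive threshold open.

\subsection{Technical Overview}

Following \cite{HS86,BEF23}, our algorithms treat each distance scale $r$ separately, in the graph that joins points at distance at most $r$.

\paragraph{Oblivious adversaries.}
Like \cite{BEF23}, we maintain the first $k+1$ vertices of the greedy maximal independent set (MIS) under a random order. Their analysis charges $O(k+\log n)$ to each vertex whose eliminator changes, and uses the bound of $O(\log n)$ such vertices from \cite{BDHSS19}. We instead replay the greedy runs before and after the update side by side, touching only the vertices on which they currently disagree. The number of such vertices is a supermartingale that starts at $1$. So each of the $O(k)$ greedy steps costs $O(1)$ in expectation.

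That one update changes the random greedy MIS by $O(1)$ vertices in expectation is due to Censor-Hillel, Haramaty and Karnin \cite{CHK16}. Potential arguments that balance the two directions of an edge, as ours does, appear in \cite{DMM24,DMM26,BBDFL26}.

\paragraph{Adaptive adversaries: algorithms.}
Both algorithms repeatedly peel off half of the points and rebuild lazily. This scheme comes from Mettu and Plaxton \cite{MP04} and its dynamic version \cite{BCLP23}. Running an MIS on representatives is also known \cite{FHW21,BCFLP25}. For Theorem~\ref{thm:four}, we peel off points with many neighbors, so that a fresh random sample dominates them after every update.

The main new ingredient is deterministic peeling. We must gather points into groups of size $s\approx\sqrt f$ using about $k+s^2$ queries per point. Merging blocks of $ks$ points, as in \cite{BEF23}, costs $ks$. We keep a graph of known short distances with degrees below $s$, and test all its paths of length two. Then the known edges inside any optimal cluster form disjoint cliques. Querying all pairs in a batch of $2k$ points, no two of which are known to be close, must merge about $k$ of these cliques. There can be only linearly many merges. So too many batches prove that no good clustering exists, even after many deletions.

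\paragraph{Adaptive adversaries: lower bounds.}
For Theorem~\ref{thm:lbpoint}, the adversary forces the algorithm to entrust a large cluster to a single new center in every round. One hidden pair of points is far apart, and the algorithm cannot afford to check each new center against the cluster. For Theorem~\ref{thm:lbmetric} we use the open/closed adversary of \cite{BEF23}. We grow distance layers around all $k$ centers at once, rather than around one point, which saves their factor $k$.

\subsection{Other Related Work}

Much recent work minimizes the number of center changes, at the price of a larger constant ratio \cite{LHGRJ24,FS25,BCFLP25}. Grilnberger and Skarlatos \cite{GS26} obtain constant ratio, constant recourse and $\tilde O(k)$ worst-case time against point-adaptive adversaries. We do not bound recourse. In Euclidean space of dimension $D$, Banihashem et al.\ \cite{BGGHJM25} give a $(4+\eps)$-approximation against adaptive adversaries in amortized time $k^{2.5}D\cdot\mathrm{poly}(\eps^{-1},\log n)$. For static $k$-median in deterministic time $\tilde O(nk)$, Costa and Farokhnejad \cite{CF25} prove ratio $O(\log(n/k))$ and a lower bound of $\Omega(\log n/(\log k+\log\log n))$. Corollary~\ref{cor:tight} closes a gap of that shape for dynamic $k$-center.

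\section{Preliminaries}

The set $P$ of active points starts empty and always has size at most $n$. A point that is inserted again is treated as a new point. The algorithm accesses the metric only through a unit-cost oracle for distances between points inserted so far, including deleted ones, and it chooses its centers among these points. Our algorithms output only active centers. Our lower bounds also allow deleted ones.

Distances between active points lie in a known range $[r_{\min},r_{\max}]$, and $\Delta=r_{\max}/r_{\min}\ge2$. The algorithms of Theorems~\ref{thm:four} and~\ref{thm:det} are given $n$, and the former is also given $T$. Logarithms are to base $2$.

For $r>0$, let $G_r$ be the graph joining distinct points at distance at most $r$. We write $N(x)$ for the neighborhood of $x$, and $N[x]=N(x)\cup\{x\}$.

\begin{definition}
A set $U$ is \emph{$z$-coverable} (at scale $r$) if, after discarding at most $z$ points, it can be partitioned into at most $k$ cliques of $G_r$. A \emph{$\beta$-decider} at scale $r$ is a dynamic algorithm that after each update either \emph{accepts}, providing at most $k$ active centers of cost at most $\beta r$, or \emph{rejects}. It may reject only if $P$ is not $0$-coverable.
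\end{definition}

In particular, a decider may reject when it finds $k+1$ active points that are independent in $G_r$. The next two lemmas are standard; see \cite{HS86} and \cite{FHW21}, respectively.

\begin{lemma}\label{lem:scales}
For $\eps\in(0,1]$, running $\beta$-deciders at $O(\eps^{-1}\log\Delta)$ scales gives a $2\beta(1+\eps)$-approximation.
\end{lemma}
\begin{proof}
If $|P|\le k$, output $P$. Otherwise $\OPT\ge r_{\min}/2$. Use the scales $r_{\min}(1+\eps)^j$ for $0\le j\le\lceil\log_{1+\eps}\Delta\rceil$, and output the solution of the smallest accepting scale $r$. The largest scale accepts, since there $P$ is a clique. If $\OPT<r'/2$, the clusters of a solution of cost below $r'/2$ are cliques of $G_{r'}$, so scale $r'$ accepts. Hence $r\le2(1+\eps)\OPT$.
\end{proof}

\begin{lemma}\label{lem:counter}
An MIS of $G_r[S]$, where $S$ is a dynamic set of at most $N$ points, can be maintained deterministically in $O(N)$ amortized time per change of $S$.
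\end{lemma}
\begin{proof}
Store for each vertex its number of neighbors in the MIS. After a change, update the counters and scan $S$ once. Add each vertex outside the MIS whose counter is zero, updating the counters again in $O(N)$ time. A vertex leaves the MIS only when it leaves $S$, so each addition can be charged to the insertion of that vertex.
\end{proof}

\section{Algorithm Against an Oblivious Adversary}\label{sec:obl}

Fix a scale $r$ and put $K=k+1$. We give a $1$-decider with $O(k)$ expected time per update. This solves the $k$-bounded MIS problem of \cite{BEF23}.

\subsection{The Data Structure}

Each inserted point receives an independent uniform rank in $[0,1]$.\footnote{Ranks of $O(\log n)$ bits with a fixed tie-breaking rule suffice. A tie then occurs with probability at most $1/n$, and no update takes more than $O(nk)$ time.} The \emph{greedy run} on a vertex set $V$ starts with all of $V$ \emph{alive}. It repeatedly picks the alive vertex $c$ of least rank and kills all alive vertices of $N[c]$. It stops after $K$ picks or when no vertex is alive.

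Let $c_1,\dots,c_m$ be the picks of the run on $P$. Let $F_j$ be the set killed by $c_j$, which includes $c_j$, and let $L$ be the set still alive at the end. We store $F_1,\dots,F_m,L$ as doubly linked lists. Each vertex points to the header of its list, and the header of $F_j$ records $c_j$ and its rank. If $m=K$ we reject. Otherwise $L=\emptyset$, and we accept with centers $c_1,\dots,c_m$ and clusters $F_1,\dots,F_m$.

Consider an update that inserts or deletes $v$. We call the greedy runs before and after it the \emph{old run} and the \emph{new run}. Below, $c_j$ and $m$ refer to the old run, $i$ counts the picks of the new run found so far, and $F_j,\dots,F_m,L$ are the \emph{pending} lists.

\begin{framed}
\noindent\textbf{Processing an update.}
\begin{enumerate}
\item Set $i=0$ and $j=1$. If $v$ is inserted, set $O=\{v\}$. If $v$ is deleted, unlink it from its list and set $O=\emptyset$.
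\item While $i<K$, $j\le K$, and ($j\le m$ or $O\ne\emptyset$), let $x$ be the vertex of least rank in $O\cup\{c_j\}$, omitting $c_j$ if $j>m$.
\begin{enumerate}
\item If $x=c_j$ and $c_j$ is still in $F_j$: move $N(x)\cap O$ into $F_j$, and make $F_j$ the next list of the new run. Increment $i$ and $j$.
\item If $x=c_j$ and $c_j$ is no longer in $F_j$: move all of $F_j$ into $O$. Increment $j$.
\item If $x\in O$: scan $O$ and the pending lists, and move all vertices of $N[x]$ into a fresh list, which is the next list of the new run. Increment $i$.
\end{enumerate}
\item If $i=K$ and $j=K+1$, move $O$ into $L$. Otherwise, gather $O$ and the pending lists into one set, and finish the new run on this set directly.
\end{enumerate}
\end{framed}

\subsection{Correctness of the Algorithm}

Let $A$ be the alive set of the old run after $j-1$ picks, and let $A'$ be the alive set of the new run after $i$ picks.

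\begin{lemma}\label{lem:inv}
Whenever the loop condition is tested, the following hold. The first $i$ lists of the new run are correct, $O=A'\setminus A$, and each pending list equals its original contents intersected with $A'$. Each iteration chooses the vertex $x$ of least rank in $A\cup A'$, and removes $N[x]$ from those of $A,A'$ that contain $x$.
\end{lemma}
\begin{proof}
The invariant holds after Step 1. Assume it holds with $i<K$ and $j\le K$. If $j\le m$, then $c_j$ has the least rank in $A$. If $j>m$, then $m<K$, so $A=\emptyset$. Thus the loop continues exactly when $A\cup A'=A\cup O$ is nonempty, and $x$ has the least rank in this set. Hence $x$ is the next pick of each run in which it is alive.

Cases (a), (b) and (c) are $x\in A\cap A'$, $x\in A\setminus A'$ and $x\in A'\setminus A$, respectively. In (a) and (b), the original $F_j$ is $N[x]\cap A$, so the current $F_j$ is $N[x]\cap A\cap A'$. In (a), the new run kills this set together with $N(x)\cap O$. In (b), this set dies in the old run only, so it joins $A'\setminus A$. In (c), the new run kills $N[x]\cap A'$, and $A'$ is exactly the set that we scan. The invariant is preserved in each case.
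\end{proof}

When the loop ends, $O$ and the pending lists together form $A'$. So Step 3 completes the new run correctly.

\subsection{Update Time Analysis}

Let $x_t$ be the vertex chosen in iteration $t$, and let $D_t$ be the set $A\triangle A'$ after $t$ iterations. After the loop ends we keep $D_t$ constant. The adversary is oblivious, so the old and new vertex sets are independent of the ranks.

\begin{lemma}\label{lem:mart}
Given $x_1,\dots,x_t$, if the loop continues then $x_{t+1}$ is uniform in $A\cup A'$. Moreover, $\E|D_t|\le1$ for all $t$.
\end{lemma}
\begin{proof}
The sequence $x_1,\dots,x_t$ determines $A$, $A'$ and whether the loop continues. Every vertex of $A\cup A'$ was a candidate in all earlier iterations and was not chosen. So permuting the ranks within $A\cup A'$ does not change $x_1,\dots,x_t$. This gives uniformity.

Write $B=A\cap A'$ and $D=D_t$. If $x_{t+1}=x\in B$, then $D$ loses $N(x)\cap D$ and gains nothing. If $x\in D$, then $D$ gains at most $N(x)\cap B$. Therefore
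\[
\E\bigl[\,|D_{t+1}|-|D_t|\;\big|\;x_1,\dots,x_t\bigr]\le\frac{\sum_{x\in D}|N(x)\cap B|-\sum_{x\in B}|N(x)\cap D|}{|A\cup A'|}=0,
\]
because both sums count the edges between $B$ and $D$. Finally, $D_0=\{v\}$.
\end{proof}

\begin{lemma}\label{lem:time}
Each update takes $O(k)$ expected time.
\end{lemma}
\begin{proof}
An iteration of type (a) takes time $O(1+|O|)$, and $O\subseteq A\triangle A'$. Call iterations of types (b) and (c) \emph{expensive}. Each takes time $O(|A\cup A'|)$; note that there are at most $|A|+1$ pending lists.

We first charge Step 3. If $i=K$ and $j=K+1$, it takes time $O(1+|O|)$, which is $O(1)$ in expectation by Lemma~\ref{lem:mart}. Otherwise it takes time $O(k+(K-i+1)|A'|)$. If $A'\neq\emptyset$, then exactly one of $i$ and $j-1$ equals $K$. Only expensive iterations change $i-(j-1)$, so their number $e$ satisfies $e\ge|i-(j-1)|\ge\max\{1,K-i\}$. Step 3 therefore costs $O(k+e|A'|)$. Alive sets only shrink, so apart from the $O(k)$ term this is covered by charging a further $O(|A\cup A'|)$ to each expensive iteration.

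By Lemma~\ref{lem:mart}, iteration $t+1$ is expensive with conditional probability $|D_t|/|A\cup A'|$. Its conditional expected cost, including the charge, is thus $O(1+|D_t|)$, and its expected cost is $O(1)$. Every iteration increases $i+j$, so there are at most $2K$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obl}]
Apply Lemma~\ref{lem:scales} with $\beta=1$ and $\eps/2$ in place of $\eps$, and use Lemma~\ref{lem:time} at each scale. The lists of the selected scale answer both kinds of queries.
\end{proof}

\section{From Fully Dynamic $k$-Center to Static Peeling}\label{sec:layers}

Both algorithms for adaptive adversaries use the following lazy scheme, adapted from \cite{MP04,BCLP23}. Fix a scale $r$.

\begin{definition}
Let $M,\tau\ge1$ and $0<\gamma\le1/4$. An \emph{$(M,\gamma,\tau)$-peeling procedure} takes a set $U$ with $M<|U|\le n$ and runs in time $\tau|U|$. It either returns a set $W\subseteq U$ with $|W|\ge|U|/2$, or rejects. It may reject only if $U$ is not $\gamma|U|$-coverable.
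\end{definition}

We maintain layers $0,\dots,\ell$. Each layer $i<\ell$ has a set $W_i$. Let $P_0=P$ and $P_{i+1}=P_i\setminus W_i$, so that newly inserted points belong to $P_\ell$. We store the sets $P\cap W_i$ and $P_\ell$ as lists.

To \emph{build} layer $i$, discard all later layers and take a snapshot $U_i=P_i$. If $|U_i|\le M$, the layer is \emph{small} and is the last one. Otherwise run the peeling procedure on $U_i$. If it rejects, the layer is \emph{rejecting} and is the last one. If it returns a set, call it $W_i$ and build layer $i+1$.

Layer $i$ \emph{expires} when more than $\gamma\max\{|U_i|,M\}$ updates have occurred since it was built. After each update we build the first expired layer anew, if there is one.

\begin{lemma}\label{lem:layers}
After every update, $\ell=O(\log n)$ and the following hold.
\begin{enumerate}
\item If layer $i$ is not small, at most $\gamma|U_i|$ points of $U_i$ have been deleted.
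\item If the last layer is rejecting, $P$ is not $0$-coverable. If it is small, $|P_\ell|\le2M$.
\end{enumerate}
The amortized update time is $O(\tau\gamma^{-1}\log n)$.
\end{lemma}
\begin{proof}
No layer is expired after an update has been processed, which gives item 1 and the bound on $|P_\ell|$. If $P$ is $0$-coverable and layer $\ell$ is not small, then discarding the deleted points shows that $U_\ell$ is $\gamma|U_\ell|$-coverable. So layer $\ell$ is not rejecting. Layer $i+1$ is built only while layer $i$ is unexpired, so $|U_{i+1}|\le|U_i|/2+\gamma|U_i|\le\frac34|U_i|$. This bounds $\ell$.

During a rebuild the snapshot sizes halve, so rebuilding from layer $i$ takes time $O(\tau|P_i|+1)$. It is triggered by $u>\gamma\max\{|U_i|,M\}$ updates since that layer was built, and $|P_i|\le|U_i|+u=O(u/\gamma)$. Charge $O(\tau/\gamma)$ to each of these updates. An update is charged at most once for each index $i$.
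\end{proof}

\section{Algorithm Against a Point-Adaptive Adversary}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\lambda$ be an integer that is a sufficiently large constant multiple of $\log\frac{nT\log\Delta}{\eps\delta}$. At each scale we construct a $2$-decider.

\emph{Peeling.} Take $M=k$ and $\gamma=1/(32k)$. Given $U$ with $|U|=m$, draw $\lambda k$ independent uniform points of $U$. Let $W$ be the set of $x\in U$ for which at least $\lambda/8$ of the draws lie in $N[x]$. Return $W$ if $|W|\ge m/2$, and reject otherwise. Thus $\tau=O(\lambda k)$. By Chernoff bounds, except with probability $me^{-\lambda/48}$, every $x\in U$ satisfies
\begin{equation}\label{eq:heavy}
|N[x]\cap U|\ge\frac m{4k}\ \Longrightarrow\ x\in W\ \Longrightarrow\ |N[x]\cap U|\ge\frac m{16k}.
\end{equation}
Suppose that $U$ is $(m/4)$-coverable. The cliques of size below $m/(4k)$ contain at most $m/4$ points in total. So at least $m/2$ points lie in larger cliques, and by \eqref{eq:heavy} we do not reject. Hence, when \eqref{eq:heavy} holds, this is a valid peeling procedure.

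\emph{The decider.} After each update, reject if the last layer is rejecting. Otherwise draw $\lambda k$ fresh uniform points from each snapshot $U_i$ with $i<\ell$. Let $S$ consist of the active points among these draws, together with $P_\ell$. Compute a greedy independent set $I$ of $G_r[S]$, and reject as soon as $|I|=k+1$. If this does not happen, accept with centers $I$. This takes time $O(k|S|)=O(\lambda k^2\log n)$, the same as the amortized cost in Lemma~\ref{lem:layers}.

Let $x\in W_i$ be active. By \eqref{eq:heavy} and Lemma~\ref{lem:layers}, the set $N[x]\cap U_i$ still contains at least $|U_i|/(32k)$ active points. The fresh draws miss all of them with probability at most $e^{-\lambda/32}$. If this happens for no $x$, every active point is within $r$ of $S$. When we accept, every active point is then within $2r$ of $I$.

Each sample is drawn after the sets that it must hit or estimate have been fixed. So these probability bounds hold conditionally on the whole past. A union bound over updates, scales, layers and points bounds the failure probability by $\delta$. Lemma~\ref{lem:scales}, with $\eps/4$ in place of $\eps$, completes the proof.
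\end{proof}

\section{Deterministic Algorithm for All $k$}

Fix a scale $r$. An \emph{$s$-star} is a set of exactly $s$ points, one of which is adjacent in $G_r$ to all the others. Its diameter is at most $2r$.

\subsection{Finding Stars}

\begin{lemma}\label{lem:stars}
Let $\eta\in(0,1)$, let $s\ge2$ be an integer, and let $U$ be a set of $m\ge2$ points. There is a deterministic procedure, running in time $O(m((k+s)/\eta+s^2)\log m)$, that either rejects or returns disjoint $s$-stars covering all but at most $\eta m+2ks$ points of $U$. It rejects only if $U$ is not $(\eta m/4)$-coverable.
\end{lemma}

The procedure keeps a set $A$ of \emph{available} points, initially $U$, and a subgraph $H$ of $G_r[A]$, initially without edges. A point that leaves $A$ loses its edges in $H$. Put $R=\lceil8/\eta\rceil$.

\begin{framed}
\noindent\textbf{Finding stars.} While $|A|\ge2ks$, do the following.
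\begin{enumerate}
\item Choose a \emph{batch} $B\subseteq A$ of $2k$ points that is independent in $H$. Put all pairs from $B$ in a queue.
\item While the queue is nonempty, remove a pair $\{x,y\}$ from it. If $x,y\in A$, $xy\notin H$ and $d(x,y)\le r$, then:
\begin{enumerate}
\item enqueue $\{x,z\}$ for each $H$-neighbor $z$ of $y$, and $\{y,z\}$ for each $H$-neighbor $z$ of $x$;
\item add $xy$ to $H$;
\item if $x$ or $y$ now has degree $s-1$ in $H$, output one such endpoint with its $H$-neighbors as a star, and remove the star from $A$.
\end{enumerate}
\item \emph{Retire}, that is, remove from $A$, every available point that has now been in $R$ batches.
\end{enumerate}
At the end, reject if more than $\eta m$ points have been retired. Otherwise return the stars.
\end{framed}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
A star output in Step 2(c) contains both $x$ and $y$. So after each pair is processed, $H$ has maximum degree at most $s-2$. A batch can therefore be found greedily in $O(ks)$ operations. If we do not reject, every point outside the stars is retired or is one of the fewer than $2ks$ points left in $A$.

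\emph{Running time.} Let $b$ be the number of batches. Each point is in at most $R$ of them, so $b\le Rm/(2k)$. Choosing the batches and enqueuing their pairs takes $O(b(k^2+ks))=O(Rm(k+s))$ operations. At most $ms$ edges are ever added to $H$, because each point has fewer than $s$ edges when it leaves $A$ or when the procedure ends. Each edge enqueues at most $2s$ pairs. With search trees, each operation takes $O(\log m)$ time.

\emph{Rejection.} Suppose that $U\setminus Z$ is partitioned into cliques $Q_1,\dots,Q_k$, where $|Z|\le\eta m/4$. For $x,y\in A\setminus Z$, write $x\sim y$ if $x=y$, or if $xy\in H$ and both points lie in the same $Q_j$.

Whenever the queue is empty, $\sim$ is an equivalence relation. Indeed, let $x\sim y\sim z$ be distinct. The pair $\{x,z\}$ was enqueued when the later of the edges $xy$ and $yz$ was added. Both points were available when the pair was processed, and $d(x,z)\le r$ because they lie in one clique. So $xz\in H$.

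Let $\Phi$ be the number of equivalence classes, so that $0\le\Phi\le m$. Removing points does not increase $\Phi$, and two equivalent points stay equivalent while both are available. For a batch $B$, let $B'$ be the set of points of $B\setminus Z$ that are still available at the end of Step 2. Before the batch, the points of $B'$ lie in distinct classes, since $B$ is independent in $H$. After Step 2, any two of them in the same $Q_j$ are equivalent. So the batch decreases $\Phi$ by at least $|B'|-k=k-|B\setminus B'|$.

A point of $Z$ lies in at most $R$ batches, and any point is put in a star at most once. Hence the sizes $|B\setminus B'|$ sum to at most $R|Z|+m$. It follows that $kb-R|Z|-m\le m$. Each retired point was in $R$ batches, so the number of retired points is at most
\[
\frac{2kb}R\le\frac{4m}R+2|Z|\le\eta m .
\]
Thus the procedure does not reject.
\end{proof}

\subsection{Deterministic Peeling}

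Let $\sigma=\lfloor\sqrt f\rfloor\ge2$, and let $h$ be as in Theorem~\ref{thm:det}. Put $\eta=1/(4h)$ and $M=4k/\eta=16kh$.

It would not suffice to recurse on one point from each star, because a few deletions could then invalidate a rejection. We recurse on $s$ disjoint transversals instead.

\begin{framed}
\noindent\textbf{Group$(U)$}, where $m=|U|$.
\begin{enumerate}
\item If $m\le M$, return each point as a group of its own.
\item Put $s=\min\{\sigma,\lfloor\eta m/(2k)\rfloor\}$, which is at least $2$. Apply Lemma~\ref{lem:stars}, and reject if it rejects.
\item Number the points of each star from $1$ to $s$, and let $U^j$ be the set of points numbered $j$. Call Group$(U^j)$ for $j=1,\dots,s$.
\item If all calls reject, reject. Otherwise take the groups of one call that did not reject, replace each of their points by its whole star, and return the resulting groups.
\end{enumerate}
\end{framed}

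\begin{lemma}\label{lem:group}
Group is an $(M,\gamma,\tau)$-peeling procedure with $\gamma=1/(32h)$ and $\tau=O(fh^2\log n)$, where $W$ is the union of the returned groups. There are at most $M$ groups, they are disjoint, and each has diameter at most $4hr$.
\end{lemma}
\begin{proof}
Let $q$ be the number of stars, so that $|U^j|=q$. Since $2ks\le\eta m$, we have $(1-2\eta)m\le sq\le m$. If $s=\sigma$, then $q\le m/\sigma$. Otherwise $s\ge\eta m/(4k)$, so $q\le M$ and the recursive calls stop in Step 1. Hence the recursion has height at most $h$, where a call that stops in Step 1 has height $0$.

We prove the following by induction on $t$, for calls of height at most $t$.
\begin{enumerate}
\item[(i)] If the call does not reject, it returns at most $M$ disjoint groups of diameter at most $4tr$, which cover at least $(1-2\eta)^tm$ points.
\item[(ii)] If it rejects, $U$ is not $z$-coverable for $z=\frac\eta4(1-2\eta)^tm$.
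\end{enumerate}
Both are clear for a call that stops in Step 1. For (i), replacing points by stars adds at most $4r$ to each diameter, and the groups then cover at least $s(1-2\eta)^{t-1}q\ge(1-2\eta)^tm$ points. For (ii), a rejection in Step 2 is covered by Lemma~\ref{lem:stars}. Suppose that all recursive calls reject but $U$ is $z$-coverable. The sets $U^j$ are disjoint, so one of them contains at most $z/s\le\frac\eta4(1-2\eta)^{t-1}q$ discarded points. This contradicts (ii) for that call.

Now take $t=h$ and use $(1-2\eta)^h\ge1/2$. The calls at any one depth work on disjoint sets. So by Lemma~\ref{lem:stars} the total time is $O(hm((k+\sigma)h+\sigma^2)\log n)=O(mfh^2\log n)$.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
At each scale, maintain the layers of Section~\ref{sec:layers} with the procedure Group, and keep a list of the active points of each group. Let $S$ contain one active \emph{representative} of every group that still has an active point. If the last layer is small, $S$ also contains $P_\ell$. Then $|S|=O(M\log n)$. Maintain an MIS $I$ of $G_r[S]$ by Lemma~\ref{lem:counter}.

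Reject if the last layer is rejecting or $|I|>k$. In both cases $P$ is not $0$-coverable. Otherwise accept with centers $I$. Every active point is within $4hr$ of $S$, and hence within $(4h+1)r$ of $I$. So we have a $(4h+1)$-decider, and Lemma~\ref{lem:scales} with $\eps=1$ gives ratio $16h+4$.

An update changes $S$ by $O(1)$ points directly, and a rebuild from layer $i$ changes it by $O(|P_i|+1)$ points. Each change costs $O(M\log n)=O(fh^2\log n)$ amortized time, which is absorbed into $\tau$. By Lemma~\ref{lem:layers}, the amortized time per scale is $O(fh^3\log^2n)$.
\end{proof}

\section{Lower Bound Against Point-Adaptive Adversaries}

In this section we prove Theorem~\ref{thm:lbpoint}. Put $m=\lceil n/8\rceil$.

\subsection{Strategy of the Adversary}

\paragraph{The metric.}
The space is $\mathbb Z^N$ with the $\ell_\infty$ distance, for a sufficiently large fixed $N=O(n)$. There are $k-1$ \emph{locations}. Two of them hold the two \emph{groups}, and each of the other $k-3$ holds a single \emph{isolated} point. Each location has its own coordinate, which is $10$ for the points at that location and $0$ for all other inserted points.

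Every group point $p$ also has its own coordinate, in which $p$ has value $2$. When $p$ is inserted, the adversary may declare it \emph{far} from any earlier points of its group. It then gives $p$ the value $-2$ in the coordinates of those points. All remaining coordinates of $p$ are $0$.

Thus two points of one group are at distance $4$ if they were declared far, and at distance $2$ otherwise. Points at different locations are at distance $10$. Any set of group points with pairwise distance $2$ lies in a ball of radius $1$: in each coordinate, take the midpoint of the range of values.

\paragraph{The updates.}
The adversary inserts the isolated points and then plays $12$ phases. In each phase it inserts $2m$ points into each group, as follows.
\begin{enumerate}
\item Choose a \emph{hidden pair} $e$ uniformly among the fewer than $4m^2$ pairs of points that will be inserted into the same group in this phase. Points are identified by their group and their order of insertion into it.
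\item Insert $m$ points into each group.
\item Play $m$ rounds. In each round, insert one point into each group and inspect the output. If some group contains exactly one center, and that center is active, delete it. If both groups qualify, use the first.
\item Delete all active group points.
\end{enumerate}
A new point is declared far from all points of its group that have already been deleted. In addition, the later point of $e$ is declared far from the earlier one.

There are $O(n)$ updates, and at most $4m+k-3\le n$ points are active. Among the active points of a group, only the pair $e$ can be at distance $4$. So $\OPT\le1$ at all times. We use the $k-3$ isolated points, one endpoint of $e$, and one ball of radius $1$ for the rest of each group.

\subsection{Analysis}

Say that the algorithm \emph{loses} when it outputs a solution of cost at least $4$, or attempts to make more than $m^2/5$ queries in total.

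\begin{lemma}\label{lem:phase}
Fix the random bits of the algorithm and the hidden pairs of the earlier phases, and suppose that the algorithm has not yet lost. Then it loses in the current phase with probability at least $1/5$.
\end{lemma}
\begin{proof}
Consider the \emph{null run} of this phase, in which there is no hidden pair, up to the end of the phase or the first loss. Let $Q$ be the set of pairs queried in it, so that $|Q|\le m^2/5$. If $e\notin Q$, the real run receives the same answers and updates as the null run, and its distances are at least as large. So if the null run loses, the real run loses for every $e\notin Q$, which has probability at least $1/5$.

Suppose that the null run does not lose, and consider the output inspected in round $t$. The isolated points take $k-3$ centers, which leaves at most three for the groups. The newest point of a group is at distance $4$ from all deleted points of that group, so each group contains an active center. Hence some group contains exactly one center, and the adversary deletes such a center $y_t$.

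Just before this deletion, the group of $y_t$ contains at least $m$ other active points $p$. Call the pairs $\{y_t,p\}$ \emph{fatal}. Since $y_t$ is then deleted, different rounds give different fatal pairs, so there are at least $m^2$ in all. If $e=\{y_t,p\}$ is fatal and not in $Q$, then in round $t$ of the real run the point $p$ is at distance at least $4$ from every center. This has probability at least $(m^2-m^2/5)/(4m^2)=1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbpoint}]
By Lemma~\ref{lem:phase}, the algorithm loses with probability at least $1-(4/5)^{12}>9/10$. It makes at most $n^2/3200\le m^2/50$ queries in expectation, so it exceeds $m^2/5$ queries with probability at most $1/10$. With probability at least $4/5$ it therefore outputs a solution of cost at least $4\ge4\OPT$.
\end{proof}

\section{Lower Bound Against Metric-Adaptive Adversaries}

In this section we prove Theorem~\ref{thm:lbmetric}. Let $\ell$ be the bound in the theorem. We may assume $\ell\ge1$. Put $D=8f$.

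\subsection{Strategy of the Adversary}

The adversary is a simplified form of the one in \cite{BEF23}. It keeps a graph $G$ on all points inserted so far. A vertex is \emph{open} if its degree is less than $D$, and \emph{closed} otherwise. Let $G^+$ be $G$ together with all edges between open vertices.

A query $(x,y)$ is answered by $\min\{\ell,\dist_{G^+}(x,y)\}$. If $x$ and $y$ are connected in $G^+$, the adversary adds a shortest path between them to $G$. The open vertices form a clique in $G^+$, so this adds at most one new edge, and that edge joins two open vertices. Hence degrees never exceed $D$.

The adversary first inserts $n$ points. Then, as long as some active point is closed, it deletes one. There are at most $2n$ updates, and so at most $2fn$ edges. At most $4fn/D=n/2$ vertices are ever closed. At the end, therefore, at least $n/2$ points are active, and all of them are open.

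\begin{lemma}\label{lem:consistent}
Let $G^*$ be obtained from the final graph $G$ by adding any edges between open vertices. Then the metric $d^*=\min\{\ell,\dist_{G^*}\}$ agrees with all answers given.
\end{lemma}
\begin{proof}
Consider a query $(x,y)$ and the graph $G^+$ at that time. A shortest path, if there was one, was added to $G$. So $\dist_{G^*}(x,y)\le\dist_{G^+}(x,y)$.

Every edge added from then on joins two vertices that were open or not yet inserted at the time of the query. Thus $G^*$ is a subgraph of the graph obtained from $G^+$ by adding all later vertices to its clique of open vertices. Enlarging the clique in this way does not change distances between vertices of $G^+$. This gives the reverse inequality.
\end{proof}

\subsection{Lower Bound for $k$-Center}

\begin{proof}[Proof of Theorem~\ref{thm:lbmetric}]
Let $C$ be the final output, and put $\phi(v)=\min\{\ell,\dist_G(v,C)\}$. Form $G^*$ by joining every two open vertices with the same value of $\phi$. By Lemma~\ref{lem:consistent}, the adversary may take $d^*$ as the metric. Its aspect ratio is at most $\ell\le\log n$.

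At most $k(1+D+\dots+D^{\ell-1})\le kD^\ell\le n/4$ vertices have $\phi<\ell$. So some active point $p$ has $\phi(p)=\ell$. The function $\phi$ vanishes on $C$ and changes by at most $1$ along each edge of $G^*$. Hence $d^*(p,C)=\ell$.

On the other hand, $\phi$ splits the active points into at most $\ell+1\le k$ classes, and each class is a clique of $G^*$. Choosing one active center in each class gives $\OPT\le1$.
\end{proof}

\end{document}
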